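# Private exact recovery for stochastic block models via clipped power iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chen, Cohen-Addad, d'Orsi, Epasto, Imola, Steurer and Tiegel that the communities of a stochastic block model can be recovered exactly, in polynomial time, under edge differential privacy. The algorithm runs $O(\log n)$ clipped power iterations with Laplace noise and then takes two majority votes. Beyond elementary probability, the analysis uses only the basic properties of the Laplace mechanism and the matrix Bernstein inequality.

The proof covers the whole parameter range of the original theorem and strengthens it: privacy holds with $\delta=0$, and the running time is nearly linear.

## 1 Introduction

Community detection asks for a partition of a network into groups of similar vertices. When the edges are sensitive, the partition should reveal little about any one of them. Edge differential privacy makes this requirement precise, and the following model is the standard benchmark for its cost.

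**Model 1.1 (Stochastic block model).** Let $x\in\{\pm1\}^n$, $0<\gamma\le1$ and $0<d\le n/(1+\gamma)$. A graph $\mathbf G\sim\mathsf{SBM}_n(d,\gamma,x)$ on $[n]$ contains each edge $\{i,j\}$ independently with probability $p_{ij}=(1+\gamma x_ix_j)d/n$. We call $x$ *balanced* if $\sum_i x_i=0$. *Exact recovery* means returning $x$ or $-x$ with probability $1-o(1)$.

For constant privacy parameter $\varepsilon$, Seif, Nguyen, Vullikanti and Tandon [SNVT22] achieved exact recovery in quasi-polynomial time. Chen et al. [CCd+23, Theorem 1.3] achieved it in polynomial time with $(\varepsilon,\delta)$-privacy, whenever $x$ is balanced and

$$d\left(1-\sqrt{1-\gamma^2}\right)\ge128\log n,\qquad \gamma d\ge C\left(\frac{\log(1/\delta)}{\varepsilon^2}+\frac{\log n}{\varepsilon}\right).\tag{1.1}$$

Here $C$ is a sufficiently large absolute constant. The value $128$ comes from the explicit condition $\sqrt\alpha-\sqrt\beta\ge16$ in their Section 5.2, where $\alpha,\beta=(1\pm\gamma)d/\log n$.

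This is the theorem we reprove. We do not treat the other results of that paper, such as its separate theorem on Gaussian mixtures.

### 1.1 Results

**Theorem 1.2 (Exact recovery with pure privacy).** *Suppose that*

$$\gamma^2d\ge128\log n\qquad\text{and}\qquad\gamma d\ge\frac{4500\log n}{\varepsilon}.$$

*There is an $\varepsilon$-differentially edge private algorithm that, for every balanced $x$, on input $\mathbf G\sim\mathsf{SBM}_n(d,\gamma,x)$ returns $x$ or $-x$ with probability $1-O(n^{-0.07})$. On every graph $G$ it uses $O((n+|E(G)|)\log n)$ operations.*

Since $\gamma^2\ge1-\sqrt{1-\gamma^2}$, condition (1.1) with $C=4500$ implies these hypotheses. An $\varepsilon$-private algorithm is $(\varepsilon,\delta)$-private for every $\delta$, so Theorem 1.2 contains the theorem of Chen et al. All of $d,\gamma,\varepsilon$ may depend on $n$.

For $\varepsilon\le1$, the second hypothesis is necessary for pure privacy up to its constant, which we have not optimized [CCd+23, Section 5.4]. The purely private algorithms that match this lower bound in [SNVT22, CCd+23] take exponential time. We know of no earlier polynomial-time one for constant $\varepsilon$ and logarithmic degree.

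## 2 Techniques

After centering and scaling, the adjacency matrix is the projection onto $x$ plus an error of small spectral norm. Write $M$ for such a matrix. From a small random starting point we iterate

$$z_t=2M\operatorname{clip}(z_{t-1})+\text{Laplace noise},$$

where $\operatorname{clip}$ truncates every coordinate at a fixed constant. We keep the first iterate whose root mean square exceeds $1$.

**Privacy from clipping.** Clipping limits the effect of one edge on one step to $O(1/\gamma d)$, on every graph. Hence $O(\log n)$ steps with noise of constant scale cost $\varepsilon=O(\log n/\gamma d)$.

**Utility from instability.** Following a single trajectory is awkward. The noise initially swamps the signal, and clipping introduces a bias that depends on the graph. We instead compare two trajectories that have the same noise and whose starting points differ by a multiple of $x$. The noise cancels in their difference. While both stay in the unit ball, few coordinates are clipped and the difference grows geometrically. So only a very thin set of starting points can stay in the ball, and a random start avoids it.

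The error matrix and the noise are too small to account for leaving the ball. The first iterate outside it must therefore correlate with $x$.

**From weak to exact recovery.** We run the iteration on four fifths of the vertices. These vote on the remaining fifth, using edges that have not yet been read. That fifth is then labeled perfectly and votes back.

**Comparison with earlier proofs.** Chen et al. project onto a semidefinite feasible set, bound the sensitivity of the projection by strong convexity, and add Gaussian noise. Their utility analysis uses Grothendieck's inequality, a cut-norm estimate, the norm of a Gaussian matrix, and the Weyl and Davis–Kahan theorems. Here Lemmas 3.3, 4.1 and 4.2 take the place of these steps. Splitting vertices rather than edges also removes the dependence between the two stages.

Nguyen and Vullikanti [NV24] obtain better constants for inverse-polynomial $\delta$. They show that a dual certificate for a semidefinite program survives $O(\log n)$ edge changes. Cohen-Addad et al. [CEK+26] reach nearly linear time using edge flipping and repeated degree counting, with a separate procedure to boost the success probability. They need degree $\Omega(\varepsilon^{-2}\log(1/\delta)\sqrt{\log n})$, which excludes part of the range (1.1).

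**Ideas taken from earlier work.** Noisy power iteration is a standard private algorithm [HP14] and was applied to block models in [KSG25]. The closest algorithm to ours is that of Suppakitpaisarn and Mukherjee [SM25], which also combines Laplace noise with clipping. Their analysis assumes minimum degree $\tilde\Omega(\sqrt n)$ and sets the threshold so that clipping is unlikely to occur.

Comparing two trajectories to show that a trapped region is thin is the method of Jin et al. [JGN+17] for escaping saddle points. We combine it with a standard invariant-cone argument. Majority voting with Laplace noise appears in [CCd+23], and voting from a subset of the vertices in [SGP23]. Our contribution is the stopping rule and the analysis in Section 4, which allow clipping to be active in every step.

## 3 Preliminaries

Logarithms are natural and $\operatorname{sign}(0)=1$. As in [CCd+23], the parameters $n,d,\gamma$ are public and running time is measured in real arithmetic. Drawing a Gaussian or Laplace variable counts as one operation. We assume $n\ge30$, since for smaller $n$ a constant output satisfies Theorem 1.2.

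**Vectors and matrices.** On $\mathbb R^m$ we use the *normalized* inner product and norm

$$\langle u,v\rangle=\frac1m\sum_iu_iv_i,\qquad\|u\|=\langle u,u\rangle^{1/2}.$$

Sign vectors thus have norm $1$, and the induced norm on square matrices is the usual spectral norm. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are not normalized. Subscripts as in $x_U$ and $Y_{VU}$ denote restriction to sets of indices. The map $\operatorname{clip}$ replaces each coordinate by the nearest point of $[-12,12]$.

**Graphs.** For a graph with adjacency matrix $A$, define $Y$ by

$$Y_{ij}=\frac{A_{ij}-d/n}{\gamma d}\quad(i\ne j),\qquad Y_{ii}=\frac1n.$$

Under Model 1.1 we have $\mathbb EY=xx^\top/n$. We write $N=Y-xx^\top/n$.

### 3.1 Differential privacy

Two graphs on $[n]$ are *adjacent* if they differ in one edge. An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-differentially edge private if

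$$\mathbb P(\mathcal A(G)\in S)\le e^\varepsilon\,\mathbb P(\mathcal A(G')\in S)+\delta$$

for all adjacent $G,G'$ and all events $S$. When $\delta=0$ we call it $\varepsilon$-DP. A variable $\xi\sim\mathrm{Lap}(b)$ has density $e^{-|s|/b}/2b$, so $\mathbb E\xi^2=2b^2$ and $\mathbb P(|\xi|\ge s)=e^{-s/b}$ for $s\ge0$.

**Fact 3.1 (Laplace mechanism and composition [DMNS06, DR14]).** *If $\|f(G)-f(G')\|_1\le\Delta$ for all adjacent $G,G'$, then adding independent $\mathrm{Lap}(b)$ noise to each coordinate of $f$ is $(\Delta/b)$-DP. If the $t$-th step of an algorithm is $\varepsilon_t$-DP for every fixed value of the earlier outputs, then any function of all the outputs is $(\sum_t\varepsilon_t)$-DP.*

### 3.2 Concentration

**Fact 3.2 (Matrix Bernstein inequality [Tro12, Theorem 1.4]).** *Let $X_\ell$ be finitely many independent, centered, symmetric $k\times k$ random matrices with $\|X_\ell\|\le1$ and $\|\sum_\ell\mathbb EX_\ell^2\|\le v$. Then for $s>0$,*

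$$\mathbb P\Big(\Big\|\sum_\ell X_\ell\Big\|\ge s\Big)\le2k\exp\Big(-\frac{s^2/2}{v+s/3}\Big).$$

**Lemma 3.3.** *Let $x$ be balanced, let $\gamma^2d\ge128\log n$, and fix $y\in[-1,1]^n$. Each of the bounds $\|N\|<2/15$ and $\|Ny\|_\infty<2/15$ fails with probability at most $2n^{-0.08}$.*

*Proof.* We have

$$\gamma d\,N=\sum_{i<j}(A_{ij}-p_{ij})(e_ie_j^\top+e_je_i^\top),\qquad\gamma d\,(Ny)_i=\sum_{j\ne i}(A_{ij}-p_{ij})y_j.$$

In the first sum, $\sum_\ell\mathbb EX_\ell^2$ is diagonal with $i$-th entry at most $\sum_{j\ne i}p_{ij}$. The same quantity bounds the variance of the second sum, and it is at most $d$ because $x$ is balanced.

Apply Fact 3.2 with $v=d$ and $s=2\gamma d/15$. Since $\gamma\le1$,

$$\frac{s^2/2}{v+s/3}\ge\frac{2\gamma^2d}{235}\ge1.08\log n.$$

For the first bound take $k=n$. For the second take $k=1$ and a union bound over $i$. ∎

## 4 Instability of clipped power iteration

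This section is deterministic. Fix $x\in\{\pm1\}^m$ and a matrix $M$ such that

$$Mv=\langle x,v\rangle x+Ev\quad\text{for all }v,\qquad\|E\|\le\tfrac16.$$

Fix also vectors $w_1,\dots,w_T$ of norm at most $1/6$. Each starting point $z_0$ determines a trajectory

$$z_t=2M\operatorname{clip}(z_{t-1})+w_t,\qquad1\le t\le T.\tag{4.1}$$

Call $z_0$ *trapped* if $\|z_t\|\le1$ for all $0\le t\le T$.

**Lemma 4.1 (The trapped set is thin).** *If $z_0$ and $z_0'=z_0+c_0x$ are both trapped, then $|c_0|\le4(6/7)^T$.*

*Proof.* We show by induction that the two trajectories satisfy

$$z_t'-z_t=c_t(x+r_t)\quad\text{with}\quad|c_t|\ge(7/6)^t|c_0|,\quad\|r_t\|\le\tfrac25.$$

For $t=0$ take $r_0=0$. Suppose the claim holds for some $t<T$.

Clipping is nondecreasing and $1$-Lipschitz in each coordinate. Hence

$$\operatorname{clip}(z_t')-\operatorname{clip}(z_t)=D(z_t'-z_t)$$

for a diagonal matrix $D$ with entries in $[0,1]$, where $D_{ii}=1$ if neither vector is clipped at $i$. A vector of norm at most $1$ is clipped on at most a $1/144$ fraction of its coordinates. So $\langle x,Dx\rangle\ge1-\frac1{72}$.

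Put $v=D(x+r_t)$ and $a=\langle x,v\rangle$. Then

$$a\ge1-\tfrac1{72}-\tfrac25\ge\tfrac7{12},\qquad\|Ev\|\le\tfrac16\cdot\tfrac75\le\tfrac25a.$$

The term $w_{t+1}$ cancels in the next difference, leaving

$$z_{t+1}'-z_{t+1}=2c_tMv=2ac_t\,(x+Ev/a).$$

This gives the claim for $t+1$, with $c_{t+1}=2ac_t$ and $r_{t+1}=Ev/a$.

Finally, $2\ge\|z_T'-z_T\|\ge\frac35|c_T|\ge\frac35(7/6)^T|c_0|$. ∎

**Lemma 4.2 (Escape gives correlation).** *If $\|z_{t-1}\|\le1<\|z_t\|$, then $|\langle x,\operatorname{sign}(z_t)\rangle|\ge1/3$.*

*Proof.* By (4.1), the distance from $z_t$ to the line spanned by $x$ is at most

$$\|2E\operatorname{clip}(z_{t-1})+w_t\|\le\tfrac13+\tfrac16=\tfrac12.$$

Let $ax$ be the orthogonal projection of $z_t$ onto this line. Then $\|z_t-ax\|^2\le1/4$, and $a^2\ge3/4$ by Pythagoras. Wherever $z_t$ and $ax$ have different signs, their squared difference is at least $a^2$. This can happen on at most a third of the coordinates. ∎

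## 5 Private recovery for stochastic block models

Let $U$ consist of the first $m=\lceil4n/5\rceil$ vertices and let $V$ be the rest. Then $|V|=\lfloor n/5\rfloor\ge n/6$. Set $T=\lceil7\log n\rceil$. All random draws below are independent of one another and of the graph.

The privacy lemmas hold for arbitrary input graphs. The utility lemmas assume $\mathbf G\sim\mathsf{SBM}_n(d,\gamma,x)$ with $x$ balanced and $\gamma^2d\ge128\log n$.

### 5.1 Private weak recovery

> **Algorithm 5.1 (Clipped power iteration).**
>
> **Input:** A graph $G$.
>
> 1. Draw $z_0\in\mathbb R^U$ with $\mathcal N(0,1/m)$ coordinates, and $w_1,\dots,w_T\in\mathbb R^U$ with $\mathrm{Lap}(1/10)$ coordinates.
> 2. Compute $z_1,\dots,z_T$ by (4.1), with $M=\frac nmY_{UU}$.
> 3. Return $\tilde x=\operatorname{sign}(z_t)$ for the first $t\ge0$ with $\|z_t\|>1$, or for $t=T$ if there is none.

**Privacy analysis.** Each iteration is an instance of the Laplace mechanism.

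**Lemma 5.2 (Privacy).** *Algorithm 5.1 is $\frac{600T}{\gamma d}$-DP.*

*Proof.* Changing one edge changes at most two entries of $M$, each by at most $\frac5{4\gamma d}$. For fixed $z_{t-1}$, the vector $2M\operatorname{clip}(z_{t-1})$ therefore changes in $\ell_1$ norm by at most

$$2\cdot2\cdot\frac5{4\gamma d}\cdot12=\frac{60}{\gamma d}.$$

The starting point does not depend on $G$, and the output is a function of $z_0,\dots,z_T$. Apply Fact 3.1 with $b=1/10$. ∎

**Utility analysis.** We check the hypotheses of Section 4 and show that the random start is not trapped.

**Lemma 5.3 (Utility).** *With probability $1-O(n^{-0.07})$, we have $|\sum_{i\in U}x_i\tilde x_i|\ge m/3$.*

*Proof.* We have $Mv=\langle x_U,v\rangle x_U+Ev$ with $E=\frac nmN_{UU}$. By Lemma 3.3, $\|E\|\le\frac54\cdot\frac2{15}=\frac16$ except with probability $2n^{-0.08}$.

Each $\|w_t\|^2$ has mean $1/50<1/36$ and variance $O(1/m)$. By Chebyshev's inequality, all the $w_t$ have norm at most $1/6$ except with probability $O(T/n)$. Fix a graph and noise vectors with these properties, so that Section 4 applies to $x_U$.

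Write $z_0=gx_U+z^\perp$ with $z^\perp$ orthogonal to $x_U$. The coefficient $g=\langle x_U,z_0\rangle\sim\mathcal N(0,1/m^2)$ is independent of $z^\perp$ and has density at most $n$. Given $z^\perp$, Lemma 4.1 confines the values of $g$ for which $z_0$ is trapped to an interval of length $4(6/7)^T$. Since $7\log(7/6)>1.07$,

$$\mathbb P(z_0\text{ is trapped})\le4n(6/7)^T\le4n^{-0.07}.$$

Also, $\mathbb P(\|z_0\|>1)\le\mathbb E\|z_0\|^2=1/m$. Outside these two events, the algorithm selects a time $t\ge1$ with $\|z_{t-1}\|\le1<\|z_t\|$, and Lemma 4.2 applies. ∎

### 5.2 Private exact recovery

> **Algorithm 5.4 (Exact recovery).**
>
> **Input:** A graph $G$.
>
> 1. Obtain $\tilde x\in\{\pm1\}^U$ from Algorithm 5.1. Draw $\xi\in\mathbb R^n$ with $\mathrm{Lap}\big(\frac1{60\log n}\big)$ coordinates.
> 2. Set $\hat x_V=\operatorname{sign}(Y_{VU}\tilde x+\xi_V)$.
> 3. Set $\hat x_U=\operatorname{sign}(Y_{UV}\hat x_V+\xi_U)$ and return $\hat x$.

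**Privacy analysis.** The votes are two more instances of the Laplace mechanism.

**Lemma 5.5 (Privacy).** *Algorithm 5.4 is $\frac{4500\log n}{\gamma d}$-DP.*

*Proof.* One edge affects at most one entry of $Y_{VU}$, by $\frac1{\gamma d}$, and likewise for $Y_{UV}$. Given the earlier outputs, each vote is therefore $\frac{60\log n}{\gamma d}$-DP. By Fact 3.1, Lemma 5.2 and $n\ge30$, the total privacy parameter is at most

$$\frac{600T+120\log n}{\gamma d}\le\frac{4320\log n+600}{\gamma d}\le\frac{4500\log n}{\gamma d}.\qquad∎$$

**Utility analysis.** In both votes the signal is at least $1/6$ in every coordinate, and the error is smaller.

**Lemma 5.6 (Utility).** *With probability $1-O(n^{-0.07})$, Algorithm 5.4 returns $x$ or $-x$.*

*Proof.* With this probability, the conclusion of Lemma 5.3 holds together with

$$\|N_{VU}\tilde x\|_\infty<\tfrac2{15},\qquad\|N_{UV}x_V\|_\infty<\tfrac2{15},\qquad\|\xi\|_\infty<\tfrac1{30}.$$

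The first two bounds follow from Lemma 3.3 after padding the vectors with zeros. For the first, note that $\tilde x$ depends on the graph only through the edges inside $U$, so it is independent of $N_{VU}$. The third bound fails with probability at most $n\cdot n^{-2}$, by the Laplace tail.

Let $a=\frac1n\sum_{i\in U}x_i\tilde x_i$ and $\sigma=\operatorname{sign}(a)$. Then $|a|\ge\frac m{3n}\ge\frac16$, and

$$Y_{VU}\tilde x+\xi_V=a\,x_V+(N_{VU}\tilde x+\xi_V).$$

Every coordinate of the term in parentheses has absolute value less than $\frac2{15}+\frac1{30}=\frac16$. Hence $\hat x_V=\sigma x_V$. It follows that

$$Y_{UV}\hat x_V+\xi_U=\sigma\frac{|V|}n\,x_U+(\sigma N_{UV}x_V+\xi_U).$$

Since $|V|/n\ge1/6$, the same comparison gives $\hat x_U=\sigma x_U$. ∎

*Proof of Theorem 1.2.* Lemmas 5.5 and 5.6 give privacy and utility. The matrix $Y$ is a linear combination of $A$, the all-ones matrix and the identity. So each of the $T+2$ matrix–vector products takes $O(n+|E(G)|)$ operations, and the remaining work is $O(nT)$. ∎
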